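\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\wcol}{\operatorname{wcol}}

\title{Frugal and Linear Coloring of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
A proper vertex coloring is \emph{$k$-frugal} if no color occurs more than $k$ times among the neighbors of any vertex. It is \emph{linear} if any two color classes induce a disjoint union of paths. A graph of maximum degree $\Delta$ needs more than $\Delta/2$ colors in a linear coloring. It has been open whether this bound is correct up to an additive constant for planar graphs; the known upper bound is about $0.9\Delta$.

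We prove that there is an absolute constant $C$ such that every planar graph has a linear coloring with at most $\Delta/2+C$ colors. More generally, every planar graph has a $k$-frugal coloring without two-colored paths on four vertices that uses at most $\Delta/k+C$ colors if $k$ is even, and at most $3\Delta/(3k-1)+C$ colors if $k$ is odd. Both coefficients are best possible. This establishes a conjecture of Amini, Esperet and van den Heuvel from 2007 up to the value of the additive constant. The bounds extend to every class of bounded expansion that excludes some $K_{3,s}$ as a subgraph.

\section{Introduction}

Four colors are enough to distinguish adjacent vertices of a planar graph. Many more are needed if the colors must also be spread out within each neighborhood, because their number then grows with the maximum degree $\Delta$. The best known instance is Wegner's conjecture~\cite{wegner}: for $\Delta\ge 8$, the square $G^2$ of a planar graph $G$ can be colored with $\lfloor 3\Delta/2\rfloor+1$ colors.

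Coloring $G^2$ forbids all repetitions in a neighborhood. A natural relaxation allows a bounded number of them. A proper coloring is \emph{$k$-frugal} if every color occurs at most $k$ times in every neighborhood, and $\chi_k(G)$ is the least number of colors in such a coloring. Thus $\chi_1(G)=\chi(G^2)$. A $2$-frugal coloring without two-colored cycles is called \emph{linear}, since any two of its classes induce a disjoint union of paths. The least number of colors in a linear coloring is denoted by $\lc(G)$.

A vertex of maximum degree shows that $\lc(G)\ge\lceil\Delta/2\rceil+1$. Do sparse graphs ever need more than a constant number of further colors? This question was raised by Cranston and Yu~\cite{cy}. For planar graphs, it has been answered only when short cycles are forbidden. There is a corresponding question for every $k$. Amini, Esperet and van den Heuvel~\cite{aeh07} conjectured that planar graphs with $\Delta\ge\max\{2k,8\}$ satisfy
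\begin{equation}\label{eq:conj}
\chi_k(G)\le
\begin{cases}
\big\lfloor\frac{\Delta-1}{k}\big\rfloor+3 & \text{if $k$ is even,}\\[3pt]
\big\lfloor\frac{3\Delta-2}{3k-1}\big\rfloor+3 & \text{if $k$ is odd.}
\end{cases}
\end{equation}
To our knowledge, even the coefficient of $\Delta$ has not been established for any $k\ge2$. We denote it by
\[
\beta_k:=\frac1k\quad\text{for even }k,\qquad\qquad \beta_k:=\frac{3}{3k-1}\quad\text{for odd }k.
\]

\subsection{Our Contribution}

Items 1 and 2 concern planar graphs, with an absolute constant $C$. Items 3 and 4 concern more general classes.

\begin{enumerate}
\item Every planar graph satisfies $\lc(G)\le\Delta/2+C$, which settles the question on linear coloring for planar graphs. The coloring can be chosen so that every two-colored path has at most three vertices.

\item Every planar graph satisfies $\chi_k(G)\le\beta_k\Delta+C$ for every $k\ge1$. The coefficient $\beta_k$ is best possible.

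\item Both bounds hold in every class of bounded expansion that excludes some $K_{3,s}$ as a subgraph, with $C$ depending only on the class. They also hold if frugality is required only on a prescribed subset of each neighborhood and $\Delta$ bounds the sizes of these subsets.

\item In the same classes, the chromatic number of $G^2$ exceeds its fractional chromatic number by at most a constant.
\end{enumerate}

Our constant is explicit but large, and we do not prove~\eqref{eq:conj} with the additive term $3$.

Our approach resembles an idea that Abel et al.~\cite{abel} use for conflict-free coloring: merge each vertex into one chosen neighbor, and exploit the sparsity of the graph formed by the resulting clusters. They give one color to each cluster by the Four Color Theorem. Here a cluster needs many colors, so we use sparsity in another way. We order the clusters so that each one interacts with a bounded number of earlier ones, and then rearrange the colors within one cluster at a time. Only $O(k)$ vertices per cluster are left over, and a constant number of new colors takes care of them.

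\subsection{Related Work}

Frugal coloring was introduced by Hind, Molloy and Reed~\cite{hmr}. Linear coloring is due to Yuster~\cite{yuster}, who shows that $O(\Delta^{3/2})$ colors suffice for arbitrary graphs. Esperet, Montassier and Raspaud~\cite{emr} study the list version in sparse classes, and Raspaud and Wang~\cite{rw} consider planar graphs of large girth. Cranston and Yu~\cite{cy} prove the bound $\lceil\Delta/2\rceil+4$ for planar graphs of girth at least five. Wang and Wang~\cite{ww} obtain $\lceil\Delta/2\rceil+8$ for planar graphs without $4$-cycles. For unrestricted planar graphs, the best bound we know of is $\lfloor0.9\Delta\rfloor+5$ for $\Delta\ge52$, by Li, Wang and Raspaud~\cite{lwr}.

For squares, Havet, van den Heuvel, McDiarmid and Reed~\cite{hhmr} prove the bound $(3/2+o(1))\Delta$, also for lists and for $K_{3,s}$-minor-free graphs. Their results on distance labelings, together with a reduction from~\cite{aeh07}, give $\chi_k(G)\le(3/2+o(1))\Delta/k$ for planar graphs and fixed $k$. Amini, Esperet and van den Heuvel~\cite{aeh13} extend the asymptotic bound for squares to prescribed subsets of neighborhoods, and conjecture that an additive constant suffices there. Lu and Wang~\cite{lw} recently proved Wegner's conjecture for sufficiently large $\Delta$. In particular, the case $k=1$ of item~2 already follows from their work.

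Two ideas in our proof come from earlier papers. Treating a vertex with two important neighbors as an edge of a multigraph is central to~\cite{hhmr,aeh13,lw}. Those papers color a suitable part of the multigraph by a probabilistic theorem of Kahn, which requires slack linear in $\Delta$. For even $k$ we have no such slack. Using weak reachability to exclude two-colored paths is standard; see Zhu~\cite{zhu}. The new ingredient is Theorem~\ref{thm:repair}, which removes conflicts from an edge coloring at the cost of a constant number of colors.

\section{Preliminaries}

Graphs are finite and simple. Multigraphs are finite and loopless, and their vertices are called \emph{nodes}. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $\chi_f$ for the fractional chromatic number.

A \emph{star coloring} is a proper coloring with no two-colored path on four vertices. Any two of its classes induce a forest of stars. In a $2$-frugal star coloring these stars have at most three vertices, so the coloring is linear.

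A \emph{neighborhood system} $\Sigma$ of $G$ specifies a set $\Sigma(y)\subseteq N(y)$ for every vertex $y$. A coloring is \emph{$k$-frugal on $\Sigma$} if every color occurs at most $k$ times in every set $\Sigma(y)$.

Fix a linear order on $V(G)$. Let $W_r(v)$ be the set of vertices $u$ for which there is a path of length at most $r$ from $v$ to $u$ whose smallest vertex is $u$. In particular, $v\in W_r(v)$. Allowing walks in place of paths gives the same set. The \emph{weak coloring number} $\wcol_r(G)$ of Kierstead and Yang~\cite{ky} is the minimum of $\max_v|W_r(v)|$ over all orders. A class has \emph{bounded expansion} if and only if $\wcol_r$ is bounded on it for every $r$~\cite{zhu}. This includes all proper minor-closed classes.

We use the following known results.

\begin{theorem}[van den Heuvel et al.~\cite{hoqrs}]\label{thm:wcol}
Every planar graph $G$ satisfies $\wcol_r(G)\le\binom{r+2}{2}(2r+1)$. In particular, $\wcol_4(G)\le135$.
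\end{theorem}

\begin{theorem}[Petersen~\cite{petersen}, Shannon~\cite{shannon}]\label{thm:classic}
The edges of a multigraph of maximum degree at most $\Delta$ can be partitioned into $\lceil\Delta/2\rceil$ subgraphs of maximum degree at most two. They can also be partitioned into $\lfloor3\Delta/2\rfloor$ matchings.
\end{theorem}

It is convenient to divide each color into $k$ parts, each of which can be used once at a node.

\begin{definition}[Slot assignment]
A \emph{slot} is a pair $\tau=(c,i)\in\{1,\dots,q\}\times\{1,\dots,k\}$. Its \emph{color} is $c$, and its \emph{mate} is $\bar\tau:=(c,k+1-i)$. In a \emph{$(q,k)$-slot assignment} of a multigraph, every edge occupies some slot at one end and the mate of that slot at the other end, and no two edges occupy the same slot at the same node.
\end{definition}

A slot assignment gives every edge one of $q$ colors, with at most $k$ edges of each color at each node. For $k=1$, it is just a proper edge coloring.

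\section{Edge Colorings: Conflicts in Multigraphs}

In Section~\ref{sec:slots} we construct slot assignments with few colors. In Section~\ref{sec:repair} we modify them so that prescribed pairs of edges get different colors.

\subsection{Existence of Slot Assignments}\label{sec:slots}

The following is a version of the bounds on frugal edge coloring in~\cite{aeh07}.

\begin{lemma}\label{lem:slots}
Every multigraph of maximum degree at most $\Delta$ has a $(q,k)$-slot assignment with $q=\lceil\beta_k(\Delta+1)\rceil$.
\end{lemma}

\begin{proof}
Partition the edges into $\lceil\Delta/2\rceil\le(\Delta+1)/2$ subgraphs of maximum degree at most two. Orient each subgraph as a union of directed paths and cycles. A pair of distinct mates $\tau,\bar\tau$ accommodates one such subgraph: every edge occupies $\tau$ at its tail and $\bar\tau$ at its head.

If $k$ is even, there are $qk/2\ge(\Delta+1)/2$ such pairs, and we are done. If $k$ is odd, there are $q(k-1)/2$ of them. The union of the remaining subgraphs, if there are any, has maximum degree at most
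\[
\Delta+1-q(k-1)\le \frac{q(3k-1)}{3}-q(k-1)=\frac{2q}{3}.
\]
By Theorem~\ref{thm:classic}, it splits into $q$ matchings. We assign to these the $q$ slots $(c,(k+1)/2)$, each of which is its own mate.
\end{proof}

\subsection{Removing Conflicts}\label{sec:repair}

Let $M$ be a multigraph with linearly ordered nodes. The smaller end of an edge is its \emph{owner}, and the larger one is its \emph{far end}. The \emph{cluster} $S_x$ is the set of edges owned by $x$. A \emph{bundle} is a maximal nonempty set of edges with the same two ends, so every cluster is a disjoint union of bundles.

Let $D$ be a loopless digraph with vertex set $E(M)$. Two edges of $M$ \emph{conflict} if $D$ has an arc between them in either direction.

\begin{definition}[Local pair]
The pair $(M,D)$ is \emph{$w$-local} if for every node $x$ there is a set $R(x)$ of at most $w$ nodes with the following properties.
\begin{itemize}
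\item[(L1)] The owner of every edge incident with $x$ lies in $R(x)$.
\item[(L2)] If $x'\le x$, and distinct edges $e\in S_x$ and $f\in S_{x'}$ conflict or share an end, then $x'\in R(x)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:repair}
Let $d,w\ge1$, let $(M,D)$ be $w$-local, and let $D$ have maximum outdegree at most $d$. If $M$ has a $(q,k)$-slot assignment, then its edges can be colored with $q+15dw^4$ colors so that conflicting edges get different colors and every node is incident with at most $k$ edges of each color.
\end{theorem}

Neither the indegrees of $D$ nor the number of bundles in a cluster need to be bounded.

The proof is based on Algorithm~\ref{alg}. We call the slots of the given assignment \emph{original}. Every edge of $S_x$ contributes one \emph{token} to its cluster, namely its original slot at $x$. The tokens of a cluster are therefore distinct slots.

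The algorithm builds a new partial assignment, starting from the empty one. Each edge is eventually \emph{placed} or \emph{dropped}. To place an edge $e\in S_x$, we give it an unused token $\tau$ of $S_x$. From then on, $e$ has the color of $\tau$, occupies $\tau$ at $x$, and occupies $\bar\tau$ at its far end. In the rest of this section, ``occupies'' refers only to this new assignment.

A token is \emph{safe} for $e$ if no placed edge in conflict with $e$ has the color of that token. An edge placed in Phase~3 is called \emph{moved}. An edge $e\in S_x$ is \emph{displaced at} one of its ends $z$ if, at the start of round $x$, a moved edge occupies at $z$ the original slot of $e$ at $z$.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\For{each node $x$, in increasing order}\Comment{round $x$}
  \State Start with an empty pool of edges and tokens
  \State Drop the edges of $S_x$ displaced at $x$, and delete their tokens\Comment{Phase 1}
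  \For{each bundle $B\subseteq S_x$, with far end $y$}\Comment{Phase 2}
    \State Put the undropped edges of $B$ displaced at $y$, and their tokens, into the pool
    \State Let $B'$ be the set of all other undropped edges of $B$
    \While{an unused token $\tau$ from $B'$ is safe for an unplaced edge $e\in B'$}
      \State Place $e$ with $\tau$
    \EndWhile
    \State Put the unplaced edges and unused tokens of $B'$ into the pool\label{line:rest}
  \EndFor
  \While{the pool has an edge $e$ and a token $\tau$ such that\Comment{Phase 3}
  \Statex \hspace{4.5em}$\tau$ is safe for $e$ and $\bar\tau$ is unoccupied at the far end of $e$}
    \State Place $e$ with $\tau$, and remove both from the pool
  \EndWhile
  \State Drop the edges left in the pool
\EndFor
\end{algorithmic}
\caption{Redistribution of tokens within clusters}\label{alg}
\end{algorithm}

The pool always holds equally many edges and tokens. Because only safe tokens are used, conflicting placed edges have different colors. Because the tokens of a cluster are distinct slots, we also have the following.

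\begin{observation}\label{obs:tokens}
Every cluster has at most $k$ tokens of each color, at most $k$ placed edges of each color, and at most one placed edge with any given token.
\end{observation}

We first check that the algorithm is correct on the edges it places.

\begin{lemma}\label{lem:valid}
No two placed edges occupy the same slot at the same node.
\end{lemma}

\begin{proof}
Fix a node $z$. There are three kinds of placed edges at $z$:
\begin{itemize}
\item[(a)] edges owned by $z$;
\item[(b)] edges with far end $z$ that were placed in Phase~2;
\item[(c)] moved edges with far end $z$.
\end{itemize}
An edge of kind (a) holds the token of an edge $e'\in S_z$. An edge of kind (b) holds the token of an edge $e'$ of its own bundle. In both cases it occupies at $z$ the original slot of $e'$ at $z$, and $e'$ is not displaced at $z$. Different edges of these kinds correspond to different edges $e'$, so they occupy different slots at $z$.

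Now let $f$ be of kind (c), occupying the slot $\sigma$ at $z$. By the rule of Phase~3, no edge placed before $f$ occupies $\sigma$ at $z$, and neither does any later edge of kind (c). A later edge of kind (a) or (b) is placed in a later round than $f$. If it occupied $\sigma$ at $z$, the corresponding edge $e'$ would be displaced at $z$, a contradiction.
\end{proof}

Next we count the dropped edges. Let
\[
a:=(w+1)dk.
\]

\begin{lemma}\label{lem:unsafe}
At any time in round $x$, take $n$ unplaced edges and $n$ tokens of $S_x$. At most $an$ of the resulting pairs $(e,\tau)$ are such that $\tau$ is unsafe for $e$.
\end{lemma}

\begin{proof}
For such a pair, some placed outneighbor or inneighbor of $e$ in $D$ has the color of $\tau$.

Fix $e$. Its outneighbors have at most $d$ colors, and there are at most $dk$ tokens of these colors. Thus outneighbors account for at most $dkn$ pairs.

Now fix $\tau$. Every placed edge has an owner $x'\le x$. By (L2), a placed inneighbor of an edge of $S_x$ has its owner in $R(x)$. By Observation~\ref{obs:tokens}, at most $wk$ such edges have the color of $\tau$, and each has at most $d$ outneighbors. Thus inneighbors account for at most $wdkn$ pairs.
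\end{proof}

\begin{lemma}\label{lem:pool}
Every bundle contributes at most $wa$ edges to the pool.
\end{lemma}

\begin{proof}
Suppose that a bundle contributes $n$ edges in line~\ref{line:rest}. It then also contributes $n$ tokens in that line, and all $n^2$ pairs are unsafe. Lemma~\ref{lem:unsafe} gives $n\le a$.

Fix a node $y$, and let $B_1,\dots,B_h$ be the bundles with far end $y$, in increasing order of their owners. By (L1), we have $h\le w$. Let $m_j$ be the number of edges that $B_j$ contributes to the pool, and let $\delta_j$ be the number of its edges displaced at $y$. By the first paragraph, $m_j\le a+\delta_j$.

The edges of $B_1\cup\dots\cup B_j$ displaced at $y$ have distinct original slots at $y$. Each of these slots is occupied by a moved edge from $B_1\cup\dots\cup B_{j-1}$. All moved edges come from a pool, so $\sum_{i\le j}\delta_i\le\sum_{i<j}m_i$. Therefore
\[
\sum_{i\le j}m_i\le ja+\sum_{i\le j}\delta_i\le ja+\sum_{i<j}m_i,
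\]
which gives $m_j\le ja\le wa$.
\end{proof}

\begin{lemma}\label{lem:drop}
At most $3w^2a$ edges are dropped from each cluster.
\end{lemma}

\begin{proof}
Consider round $x$. The edges dropped in Phase~1 are displaced by distinct moved edges with far end $x$. By (L1), these moved edges lie in at most $w$ bundles. By Lemma~\ref{lem:pool}, there are at most $w^2a$ of them.

Suppose that $n$ edges and $n$ tokens remain in the pool when the loop of Phase~3 stops. For each of the $n^2$ pairs $(e,\tau)$, either $\tau$ is unsafe for $e$, or a placed edge $f$ occupies $\bar\tau$ at the far end $y$ of $e$. By Lemma~\ref{lem:unsafe}, there are at most $an$ pairs of the first type.

For a pair of the second type, the owner of $f$ is at most $x$, and $x<y$. Hence $y$ is also the far end of $f$, and the token held by $f$ is $\tau$. Since $e$ and $f$ share an end, (L2) puts the owner of $f$ in $R(x)$. For fixed $\tau$, Observation~\ref{obs:tokens} thus leaves at most $w$ choices of $f$. Each choice determines $y$, and with it the bundle of $e$. By Lemma~\ref{lem:pool}, this leaves at most $wa$ choices of $e$. There are therefore at most $w^2an$ pairs of the second type.

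It follows that $n\le(w^2+1)a$. In total, at most $(2w^2+1)a\le3w^2a$ edges are dropped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
Run Algorithm~\ref{alg}. The placed edges use at most $q$ colors, and conflicting placed edges have different colors. By Lemma~\ref{lem:valid}, every node is incident with at most $k$ placed edges of each color.

We color the dropped edges with new colors. By (L1) and Lemma~\ref{lem:drop}, every node is incident with at most $3w^3a$ of them. Every subgraph of the undirected graph underlying $D$ has average degree at most $2d$. Hence we can order the dropped edges so that each conflicts with at most $2d$ earlier ones.

Color them in this order. An edge must avoid the colors of the earlier edges in conflict with it, and the new colors that already occur $k$ times at one of its ends. This excludes at most
\[
2d+2\cdot\frac{3w^3a}{k}=2d+6dw^3(w+1)\le14dw^4
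\]
colors, so $15dw^4$ new colors suffice.
\end{proof}

\section{Vertex Colorings: Frugal Coloring of Sparse Graphs}

We now transfer Theorem~\ref{thm:repair} to vertex colorings. Section~\ref{sec:criterion} proves the general bound, and Section~\ref{sec:fractional} compares it with fractional coloring in the case of squares.

\subsection{A General Upper Bound}\label{sec:criterion}

\begin{theorem}\label{thm:general}
Let $k,t,w\ge1$. Let $G$ be a graph with $\wcol_4(G)\le w$ that has no $K_{3,t+1}$ subgraph. Let $\Sigma$ be a neighborhood system of $G$ with $|\Sigma(y)|\le\Delta$ for all $y$. Then $G$ has a star coloring that is $k$-frugal on $\Sigma$ and uses at most
\[
\lceil\beta_k(\Delta+2)\rceil+15tw^7
\]
colors.
\end{theorem}

For the proof, fix an order of $V(G)$ with $|W_4(v)|\le w$ for all $v$. We construct a multigraph $M$ and a digraph $D$ as follows.

The nodes of $M$ are the vertices of $G$, together with one auxiliary node $v^*$ for each vertex $v$. The auxiliary nodes come last in the order. For every vertex $v$, let
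\[
A(v):=\{v,v^*\}\cup\{y : v\in\Sigma(y)\},
\]
and add an edge $e_v$ between the two smallest nodes of $A(v)$. The auxiliary nodes only serve to ensure that $|A(v)|\ge2$. The owner of $e_v$ lies in $N[v]$ and is at most $v$; it is the vertex into which $v$ is merged. If $e_v$ is incident with a vertex $y$ of $G$, then $v\in\Sigma(y)\cup\{y\}$. Thus $M$ has maximum degree at most $\Delta+1$.

Some members of $\Sigma(y)$ are not represented by an edge at $y$. We collect those that come after $y$ in the set
\[
F(y):=\{u\in\Sigma(y) : u>y \text{ and $y$ is not an end of } e_u\}.
\]
For distinct vertices $u$ and $v$, the digraph $D$ has an arc from $e_v$ to $e_u$ if
\begin{itemize}
\item[(D1)] $u\in W_2(v)$, or
\item[(D2)] there is a vertex $y<v$ with $v\in\Sigma(y)$ and $u\in F(y)$.
\end{itemize}

\begin{lemma}\label{lem:outdegree}
The digraph $D$ has maximum outdegree at most $tw^3$.
\end{lemma}

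\begin{proof}
Let $u\in F(y)$, and let $x_1,x_2$ be the ends of $e_u$. Since $y\in A(u)$ is not one of them, we have $x_1,x_2<y<u$. Hence $u$ is a common neighbor of $x_1$, $x_2$ and $y$, and the paths $yux_1$ and $yux_2$ show that $x_1,x_2\in W_2(y)$. Any three vertices have at most $t$ common neighbors, so $|F(y)|\le t\binom w2$.

A vertex $v$ has at most $w-1$ smaller neighbors, and $|W_2(v)\setminus\{v\}|\le w-1$. The outdegree of $e_v$ is therefore at most $(w-1)\big(1+t\binom w2\big)\le tw^3$.
\end{proof}

\begin{lemma}\label{lem:local}
The pair $(M,D)$ is $w$-local.
\end{lemma}

\begin{proof}
An auxiliary node $v^*$ owns no edge and is incident with no edge other than $e_v$. It suffices to let $R(v^*)$ consist of the owner of $e_v$. For a vertex $x$ of $G$, let $R(x):=W_4(x)$.

For (L1), let $e_v$ be incident with $x$ and owned by $x'$. The vertices $x,v,x'$ lie in $A(v)$, whose smallest element is $x'$. After omitting consecutive repetitions, they form a walk in $G$. Thus $x'\in W_2(x)\subseteq R(x)$.

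For (L2), let $e_v\in S_x$ and $e_u\in S_{x'}$ be distinct edges that conflict or share an end, where $x'\le x$. We have $v\ge x\ge x'$ and $u\ge x'$. We claim that $G$ has a walk of length at most two from $v$ to $u$ with no vertex smaller than $x'$.

If the edges conflict by (D1), there is a path of length at most two between $u$ and $v$ whose smallest vertex is $u$ or $v$. If they conflict by (D2) or share an end, then some vertex $z$ of $G$ lies in $A(u)\cap A(v)$. In that case $z\in N[u]\cap N[v]$ and $z\ge\min A(u)=x'$. This proves the claim.

Extending the walk by $x\in N[v]$ and $x'\in N[u]$ shows that $x'\in W_4(x)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
If $M$ has a $(q,k)$-slot assignment, then $G$ has a star coloring that is $k$-frugal on $\Sigma$ and uses at most $q+15tw^7$ colors.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:outdegree} and~\ref{lem:local}, Theorem~\ref{thm:repair} applies with $d=tw^3$. Give every vertex $v$ the color of $e_v$. By (D1), this coloring is proper. Also by (D1), it has the following property:
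\begin{itemize}
\item[$(*)$] If the ends of a path on three vertices have the same color, then its middle vertex is its smallest vertex.
\end{itemize}
For a two-colored path $v_1v_2v_3v_4$, property $(*)$ would give both $v_2<v_3$ and $v_3<v_2$. Hence we have a star coloring.

Now suppose that a color occurs more than once in $\Sigma(y)$. By $(*)$, all vertices of this color in $\Sigma(y)$ are larger than $y$. By (D2), none of them lies in $F(y)$. Their edges are therefore all incident with $y$ in $M$, so there are at most $k$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The multigraph $M$ has maximum degree at most $\Delta+1$. By Lemma~\ref{lem:slots}, it has a $(q,k)$-slot assignment with $q=\lceil\beta_k(\Delta+2)\rceil$. Now apply Lemma~\ref{lem:transfer}.
\end{proof}

Since $\beta_k\le3/2$, we have $\lceil\beta_k(\Delta+2)\rceil\le\beta_k\Delta+4$. Taking $\Sigma(y)=N(y)$ yields the following.

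\begin{corollary}\label{cor:classes}
Let $\mathcal G$ be a class of bounded expansion that excludes some $K_{3,s}$ as a subgraph. There is a constant $C_{\mathcal G}$ such that every $G\in\mathcal G$ of maximum degree $\Delta$ satisfies $\lc(G)\le\Delta/2+C_{\mathcal G}$, and $\chi_k(G)\le\beta_k\Delta+C_{\mathcal G}$ for all $k\ge1$.
\end{corollary}

This covers the $K_{3,s}$-minor-free graphs, and hence the graphs on any fixed surface.

\subsection{Comparison with Fractional Coloring}\label{sec:fractional}

For $k=1$, Lemma~\ref{lem:transfer} is nearly optimal on every individual graph. To see this, we use the Goldberg--Seymour conjecture, proved by Chen, Jing and Zang~\cite{cjz}. It implies that every multigraph $M$ with line graph $L(M)$ satisfies $\chi(L(M))\le\chi_f(L(M))+1$. It is not needed anywhere else in this paper.

\begin{corollary}
If $G$ is as in Theorem~\ref{thm:general}, then $\chi(G^2)\le\chi_f(G^2)+15tw^7+1$.
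\end{corollary}

\begin{proof}
Construct $M$ for $\Sigma(y)=N(y)$. If distinct edges $e_u$ and $e_v$ share an end $y$, then $u,v\in N[y]$. Thus $L(M)$ is isomorphic to a subgraph of $G^2$, and $\chi(L(M))\le\chi_f(G^2)+1$. Apply Lemma~\ref{lem:transfer} with $k=1$ and $q=\chi(L(M))$.
\end{proof}

\section{Vertex Colorings: Planar Frugal and Linear Coloring}

We return to the questions of the introduction. We first derive the upper bounds, and then show that their coefficients cannot be improved.

\subsection{Upper Bounds}

Let $C:=30\cdot135^7+4$, which is less than $10^{17}$.

\begin{theorem}\label{thm:planar}
For every $k\ge1$, every planar graph $G$ of maximum degree $\Delta$ has a $k$-frugal star coloring with at most $\beta_k\Delta+C$ colors. In particular,
\[
\Big\lceil\frac{\Delta}{2}\Big\rceil+1\le\lc(G)\le\frac{\Delta}{2}+C.
\]
\end{theorem}

\begin{proof}
A planar graph has no $K_{3,3}$ subgraph, and $\wcol_4(G)\le135$ by Theorem~\ref{thm:wcol}. Apply Theorem~\ref{thm:general} with $t=2$, $w=135$ and $\Sigma(y)=N(y)$. For $k=2$, the resulting coloring is linear. The lower bound is given by a vertex of degree $\Delta$ and its neighbors.
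\end{proof}

For $k=1$ and arbitrary $\Sigma$, the same argument gives the additive bound conjectured in~\cite{aeh13}, for colorings without lists. One special case concerns \emph{$r$-hued colorings}, which are proper colorings in which every vertex $v$ has neighbors of at least $\min\{r,\deg v\}$ different colors. Song et al.~\cite{song} conjectured that $\lfloor3r/2\rfloor+1$ colors suffice for planar graphs when $r\ge8$.

\begin{corollary}
Every planar graph has an $r$-hued coloring with at most $3r/2+C$ colors.
\end{corollary}

\begin{proof}
Let $\Sigma(y)$ consist of any $\min\{r,\deg y\}$ neighbors of $y$, and apply Theorem~\ref{thm:general} with $k=1$, $t=2$, $w=135$ and $\Delta=r$.
\end{proof}

\subsection{Lower Bounds}

The coefficients are attained by familiar examples; compare~\cite{wegner,aeh07}.

\begin{observation}
For all $k\ge1$ and $\Delta\ge2$, there is a planar graph $G$ of maximum degree at most $\Delta$ with $\chi_k(G)\ge\beta_k(\Delta-1)$.
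\end{observation}

\begin{proof}
For even $k$, take $K_{1,\Delta}$. For odd $k$, take three vertices and join each pair by $\lfloor\Delta/2\rfloor$ paths of length two. Each middle vertex lies in two of the three neighborhoods. A color can therefore occur on at most $\lfloor3k/2\rfloor=(3k-1)/2$ of the $3\lfloor\Delta/2\rfloor$ middle vertices.
\end{proof}

The excluded $K_{3,s}$ in Corollary~\ref{cor:classes} cannot be omitted. Take four vertices, and add $m$ new common neighbors for each triple of them. This graph has treewidth at most three and maximum degree $\Delta=3m$. In a $2$-frugal coloring, each color occurs on at most $\lfloor8/3\rfloor=2$ of the $4m$ new vertices, so at least $2\Delta/3$ colors are needed. In particular, Theorem~\ref{thm:planar} does not extend to $K_5$-minor-free graphs.

\section{Conclusion}

The linear chromatic number of every planar graph is $\Delta/2+O(1)$, and the worst-case $k$-frugal chromatic number is $\beta_k\Delta+O(1)$, uniformly in $k$. The main remaining problem is the size of the constant. Our estimates can certainly be improved, but reaching the value $3$ in~\eqref{eq:conj} seems to require a way of coloring the dropped edges without a separate set of colors.

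A second problem concerns lists. Algorithm~\ref{alg} passes colors from one edge to another, which is not possible when the edges have different lists. Does every planar graph have a linear coloring from arbitrary lists of size $\Delta/2+O(1)$?

\end{document}
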